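\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title{\textbf{Pseudo-holomorphic cylinders and the non-hyperbolicity of
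symplectic solvmanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the compact quotients of Lie groups carrying a left-invariant
symplectic form. We prove that every tame almost complex structure on such a
quotient has a non-contractible pseudo-holomorphic cylinder of linear area
growth, and therefore is not hyperbolic. This extends Bangert's theorem on tori,
and its recent generalization to nilmanifolds, to all solvable groups in all
dimensions. The cylinders are limits of Floer trajectories that cross longer and
longer slabs of an infinite cyclic cover, so the growth of the fundamental group
plays no role.
\end{abstract}

A closed almost complex manifold $(M,J)$ is \textbf{hyperbolic} if every
$J$-holomorphic map $\C\to M$ is constant. By Brody's lemma, this is the same as
hyperbolicity in the sense of Kobayashi. A symplectic form $\omega$
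\textbf{tames} $J$ if $\omega(v,Jv)>0$ for $v\neq0$. Bangert \cite{Ban} proved
that no structure tamed by the standard form of a torus is hyperbolic, although
such a structure need not have any closed curve. Gromov \cite{Gro} then proposed
to study hyperbolicity as a symplectic phenomenon.

For a long time the known generalizations stayed close to the flat case. They
concerned asymptotically standard manifolds \cite{LW}, some convex manifolds
\cite{Bio}, and products with a torus \cite{Bio,Cat}. Cattalani
\cite[Question~1]{Cat} asked what happens when $\R^{2n}$ is replaced by a
nilpotent Lie group. Nguyen \cite{Ngu} treated invariant forms in the
four-dimensional geometries $\mathrm{Nil}^3\times\R$ and
$\mathrm{Sol}^3\times\R$, using a fibration over $T^2$. Liu, Yang and You
\cite[Theorem~D]{LYY} answered the question for invariant forms on all
nilmanifolds. They embed large regions of the universal cover in standard balls
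of subexponential radius, which is impossible when the fundamental group has
exponential growth. To our knowledge the problem has remained open for general
Lie groups. We solve it here.

Put $S^1=\R/\Z$. An \textbf{essential cylinder of linear growth} in $(M,J)$ is a
$J$-holomorphic map $u:\R\times S^1\to M$ such that the loop $u(0,\cdot)$ is not
contractible and, for some constant $C$,
\[
\area\big(u|_{[-r,r]\times S^1}\big)\le Cr\qquad\text{for all }r>0 .
\]
Its composition with $\C\to\R\times S^1$ is a non-constant entire curve of at
most quadratic area growth.

\begin{mthm}\label{A}
Let $G$ be a simply connected Lie group of positive dimension, let
$\Gamma\subset G$ be a cocompact lattice, and let $\omega$ be a symplectic form
on $M=\Gamma\backslash G$ whose lift to $G$ is left-invariant. Then every almost
complex structure $J$ tamed by $\omega$ has an essential cylinder of linear
growth. In particular $(M,J)$ is not hyperbolic.
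\end{mthm}

No invariance is required of $J$. The group $G$ is unimodular and symplectic,
hence solvable \cite{Chu}. The conclusion is stronger than that of
\cite{Ban,LYY} even for tori and nilmanifolds, since the curve has a period. The
proof also gives the following two statements.

\begin{mcor}\label{B}
Let $M^{2n}$ be a closed infra-solvmanifold, $n\ge1$. Every class
$a\in H^2(M;\R)$ with $a^n\ne0$ contains a symplectic form all of whose tame
almost complex structures have an essential cylinder of linear growth.
\end{mcor}

\begin{mcor}\label{C}
The conclusion of Theorem~\ref{A} holds for $(M\times N,\omega\oplus\omega_N)$,
where $(N,\omega_N)$ is any closed connected symplectic manifold with
$\omega_N|_{\pi_2(N)}=0$.
\end{mcor}

We make no claim about symplectic forms that are not symplectomorphic to
invariant ones.

The proof takes place in an infinite cyclic cover, with its natural proper
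function $p$. We show that the Hamiltonian flow of $p$ has a family of closed
orbits that is alone in its free homotopy class and meets every level of $p$. We
then choose a Hamiltonian that vanishes on the slab $\{|p|\le L\}$ and picks out
one level of this family on each side of the slab. The two levels must cancel in
Floer homology, so a trajectory of energy $O(L)$ joins them. Its conformal length
inside the slab is at least a constant times $L$, and we obtain the cylinder as
$L\to\infty$.

Two ingredients of this scheme come from earlier work. Biolley \cite{Bio} obtains
pseudo-holomorphic discs from a non-zero connecting map in Floer cohomology, by
taking the Hamiltonian constant on the region of interest. The computation of
filtered Floer homology in a non-trivial homotopy class, by profile functions and
Po\'zniak's theorem \cite{Poz}, follows Biran, Polterovich and Salamon
\cite{BPS}. See also \cite{GL} for the relation between cylinders and
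non-contractible orbits.

Section~\ref{solv} describes solvmanifolds in terms of algebraic groups.
Section~\ref{floer} recalls the facts on Floer homology that we use and defines
rigid homotopy classes. In Section~\ref{cyl} we show that a rigid class produces
cylinders, on any closed symplectic manifold. In Section~\ref{main} we find a
rigid class on every solvmanifold and prove the results above. All structures are
smooth.

\section{Solvmanifolds and their invariant forms}\label{solv}

\subsection{Algebraic models}

Let $\bH=\bU\rtimes\bT$ be a linear algebraic group over $\R$, with $\bU$
unipotent and $\bT$ reductive. We write $U=\bU(\R)$ and denote its Lie algebra by
$\fu$. The group $\bH(\R)$ acts on $U$ by
\begin{equation}\label{action}
(u\tau)\cdot x=u\,\tau x\tau^{-1},\qquad u,x\in U,\quad \tau\in\bT(\R).
\end{equation}
A dot will always denote this action. We identify $\Lambda\fu^*$ with the
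left-invariant forms on $U$. Those which are fixed by $\bT$ are preserved by
\eqref{action}, and we call them \textbf{invariant}.

\begin{defi}
A \textbf{model} is a manifold $\Gamma\backslash U$ of positive dimension, where
\begin{itemize}
\item $\bH=\bU\rtimes\bT$ is defined over $\Q$, as are $\bU$ and $\bT$, and $\bT$
is a torus;
\item $\Gamma\subset\bH(\Q)$ is a Zariski dense polycyclic subgroup acting
freely, properly discontinuously and cocompactly on $U$.
\end{itemize}
\end{defi}

We use the following facts from the theory of algebraic hulls. For the first see
\cite[Chapter~IV]{Rag} and \cite{Bau}. The second is due to Baues \cite{Bau}.

\begin{thm}\label{hull}
\begin{enumerate}
\item Let $G$ be a simply connected solvable Lie group. There is a connected
solvable linear algebraic group $\bH_G$ over $\R$, with unipotent radical $\bU$,
such that $G\subset\bH_G(\R)$ is Zariski dense and, for every maximal $\R$-torus
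$\bT_G$, acts simply transitively on $U$ by \eqref{action}. The Zariski closure
of a lattice $\Gamma\subset G$ contains $\bU$, and has a $\Q$-structure for which
$\Gamma$ consists of rational points.
\item Every closed infra-solvmanifold is diffeomorphic to a quotient
$\Gamma\backslash U$ as in the definition of a model, except that $\bT$ is only a
finite extension of a torus and $\Gamma$ is virtually polycyclic. The invariant
forms compute its de Rham cohomology.
\end{enumerate}
\end{thm}

\subsection{Left-invariant symplectic forms}

\begin{lemma}\label{reduce}
Let $(M,\omega)$ be as in Theorem~\ref{A}. A finite cover of $(M,\omega)$ is
symplectomorphic to a model with an invariant symplectic form.
\end{lemma}

\begin{proof}
The lattice $\Gamma$ is polycyclic. After passing to a subgroup of finite index,
its Zariski closure $\bH\subset\bH_G$ is connected. Choose a maximal $\Q$-torus
$\bT$ of $\bH$ and a maximal $\R$-torus $\bT_G\supset\bT$ of $\bH_G$. The map
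$g\mapsto g\cdot e$ identifies $G$ with $U$ and $M$ with the model
$\Gamma\backslash U$. The form $\omega$ becomes a $G$-invariant form on $U$.

The group $[G,G]$ is a connected Lie subgroup of $U$, so it is Zariski closed. By
density it is the group of real points of $[\bH_G,\bH_G]$. Hence
$g\mapsto g\cdot e$ induces an isomorphism of groups $G/[G,G]\to U/[G,G]$, and
$\bT_G$ acts trivially on the target. For a complex character $\chi$ of $\bT_G$,
write the composition $G\to\bT_G\to\C^*$ as $e^{\lambda_\chi}$, with
$\lambda_\chi:G\to\C$ a homomorphism. By the preceding remark, $d\lambda_\chi$ is
a closed element of $\fu^*\otimes\C$ fixed by $\bT_G$. It is non-zero when $\chi$
is non-trivial, because $G$ is Zariski dense.

Decompose the value of $\omega$ at $e$ into weight vectors
$\omega_\chi\in\Lambda^2\fu^*\otimes\C$ for $\bT_G$. Invariance under $G$ gives
$\omega=\sum_\chi e^{\lambda_\chi}\omega_\chi$. The operator
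$d_\chi=d+d\lambda_\chi\wedge$ on $\Lambda\fu^*\otimes\C$ preserves weights, so
$d\omega=0$ gives $d_\chi\omega_\chi=0$ for each $\chi$. A nilpotent Lie algebra
has no cohomology with coefficients in a non-zero character \cite{Dix}. Thus, for
non-trivial $\chi$, we have $\omega_\chi=d_\chi\theta_\chi$ with $\theta_\chi$ of
weight $\chi$. It follows that
\[
\omega=\omega^0+d\theta,\qquad
\theta=\mathrm{Re}\sum_{\chi\neq1}e^{\lambda_\chi}\theta_\chi ,
\]
where the component $\omega^0$ of trivial weight is invariant and $\theta$ is
$G$-invariant.

The forms $\omega^0+s\,d\theta$ are $G$-invariant and cohomologous on $M$. Their
top powers are therefore constant multiples of the top power of $\omega$ with the
same integral. So they are all symplectic, and Moser's theorem applies.
\end{proof}

\section{Floer homology and rigid homotopy classes}\label{floer}

In this section and the next, $(M,\omega)$ is any closed connected symplectic
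manifold. We fix a closed $1$-form on $M$ whose group of periods is infinite
cyclic. Let $W\to M$ be the corresponding infinite cyclic cover and let
$p:W\to\R$ be a primitive of the form. The function $p$ is proper. We measure
everything with a Riemannian metric lifted from $M$, so $dp$ is bounded with all
its derivatives. Hamiltonian vector fields are defined by
$\iota_{X_H}\omega=-dH$.

\subsection{Filtered Floer homology in a non-trivial class}\label{review}

Let $\fc$ be a non-trivial free homotopy class of loops in $W$, and assume:
\begin{itemize}
\item[(R1)] $\omega$ has integral zero on every sphere in $W$, and on every torus
$S^1\times S^1\to W$ whose circles $\{s\}\times S^1$ belong to $\fc$.
\end{itemize}
Fix a reference loop in $\fc$. For a compactly supported Hamiltonian
$H:S^1\times W\to\R$, the action of a loop $x\in\fc$ is
\[
\cA_H(x)=-\int_{[0,1]\times S^1}\bar x^*\omega+\int_{S^1}H(t,x(t))\,dt ,
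\]
where $\bar x$ is a homotopy from the reference loop to $x$. The
\textbf{spectrum} of $H$ is the set of actions of its $1$-periodic orbits in
$\fc$. These orbits are not constant, so they lie in the support of $H$.

We use almost complex structures $J_t$ that are tame, are compatible with
$\omega$ near these orbits, and coincide outside a compact set with the lift of a
compatible structure on $M$. A solution of Floer's equation
\begin{equation}\label{floereq}
\partial_su+J_t(u)\big(\partial_tu-X_{H}(t,u)\big)=0
\end{equation}
which tends to orbits $x_\pm$ as $s\to\pm\infty$ satisfies
\begin{equation}\label{energy}
\int_{\R\times S^1}\omega(\partial_su,J_t\partial_su)\,ds\,dt
=\cA_H(x_-)-\cA_H(x_+).
\end{equation}
Outside a compact set of $W$ such a solution is pseudo-holomorphic. Since $W$ has
bounded geometry, the monotonicity lemma \cite{Sik} confines the solutions of
bounded energy to a compact set. By (R1) there are no sphere bubbles.

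For $a<b$ outside the spectrum, the filtered Floer homology $HF^{(a,b)}(H)$ in
the class $\fc$ is therefore defined in the usual way. We take it ungraded and
with coefficients in $\Z/2$. See \cite{BPS,Gur} for non-contractible orbits and
\cite{CGK} for manifolds of bounded geometry. One replaces $(H,J_t)$ by an
arbitrarily small compactly supported regular perturbation. The complex is
generated by the orbits with action in $(a,b)$, and its differential counts
solutions of \eqref{floereq}. We need three standard properties.

\begin{itemize}
\item[(F1)] If $H_\nu$, $\nu\in[0,1]$, is a smooth family with supports in a fixed
compact set, and $a,b$ never belong to the spectrum, then
$HF^{(a,b)}(H_0)\cong HF^{(a,b)}(H_1)$.
\item[(F2)] For $a<b<c$ outside the spectrum there is an exact sequence
\[
HF^{(a,c)}(H)\longrightarrow HF^{(b,c)}(H)
\overset{\partial}{\longrightarrow}HF^{(a,b)}(H).
\]
The map $\partial$ counts solutions with $\cA(x_-)\in(b,c)$ and
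$\cA(x_+)\in(a,b)$.
\item[(F3)] (Po\'zniak \cite{Poz}, see also \cite{BPS}.) Let $\psi$ be the
time-one map of $H$. Suppose that the initial points of the orbits in $\fc$ with
action in $(a,b)$ form a compact connected submanifold $Q$, and that
$T_xQ=\ker(d\psi_x-\id)$ for all $x\in Q$. Then
$HF^{(a,b)}(H)\cong H_*(Q;\Z/2)$.
\end{itemize}

\subsection{Rigid classes}

Put $X=X_p$ and let $\phi^t$ be its flow.

\begin{defi}
A non-trivial free homotopy class $\fc$ of loops in $W$ is \textbf{rigid} if it
satisfies (R1) and the following conditions.
\begin{itemize}
\item[(R2)] For real $\lambda\neq1$, the field $\lambda X$ has no $1$-periodic
orbit in $\fc$.
\item[(R3)] The initial points of the $1$-periodic orbits of $X$ in $\fc$ form a
properly embedded submanifold $P\subset W$, with
$T_xP=\ker(d\phi^1_x-\id)$ for all $x\in P$.
\item[(R4)] The map $p:P\to\R$ is a surjective submersion with connected fibres
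$P_a$.
\end{itemize}
\end{defi}

The fibres $P_a$ are then compact and $P$ is connected. We take an orbit starting
in $P_0$ as reference loop.

\begin{lemma}\label{orbits}
Let $\fc$ be rigid, let $f:\R\to\R$ have compact support, and put $H=f\circ p$ and
$g(a)=f(a)-a$. The initial points of the $1$-periodic orbits of $H$ in $\fc$ form
the union of the $P_a$ with $g'(a)=0$. The orbits starting in $P_a$ have action
$g(a)$. If moreover $g''(a)\neq0$, then $T_xP_a=\ker(d\psi_x-\id)$ for
$x\in P_a$.
\end{lemma}

\begin{proof}
We have $X_H=f'(p)X$, and $p$ is constant along the orbits. The first assertion
thus follows from (R2). For the second, take a path $\sigma$ in $P$ from the
reference point to $x\in P_a$, and put $\bar x(s,t)=\phi^t(\sigma(s))$. Then
\begin{equation}\label{flux}
\int\bar x^*\omega=\int_0^1\omega(\sigma',X)\,ds=\int_0^1dp(\sigma')\,ds=a .
\end{equation}

For the last assertion, $\psi(y)=\phi^{f'(p(y))}(y)$ gives
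\[
d\psi_x(v)=d\phi^1_x(v)+f''(a)\,dp(v)\,X .
\]
Suppose that $d\psi_x(v)=v$. By (R4) there is $w\in T_xP$ with $dp(w)=1$. The map
$d\phi^1_x$ is symplectic and fixes $w$, so
\[
0=\omega\big(d\phi^1_x(v)-v,w\big)=-f''(a)\,dp(v)\,\omega(X,w)=f''(a)\,dp(v).
\]
Hence $dp(v)=0$ and $d\phi_x^1(v)=v$, that is, $v\in T_xP_a$. The other inclusion
is clear.
\end{proof}

\section{Rigid classes and pseudo-holomorphic cylinders}\label{cyl}

\begin{thm}\label{criterion}
Let $W$ carry a rigid class $\fc$. Then every almost complex structure $J$ on $M$
tamed by $\omega$ has an essential cylinder of linear growth, whose loops
represent the image of $\fc$ in $M$.
\end{thm}

\subsection{Trajectories across a slab}

Fix an odd non-decreasing smooth function $\kappa$ with $\kappa'(0)>0$ and
$\kappa=1$ on $[1,\infty)$. For each integer $L\geq4$ define an odd function $g_L$
by
\[
g_L'(a)=\begin{cases}\kappa(a-L-1)&\text{for }0\le a\le 3L,\\
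-\kappa(a-5L)&\text{for }3L\le a\le 5L+1,\end{cases}
\]
and put $f_L(a)=g_L(a)+a$. We have $0<f_L(5L+1)\le 8L$. On $[5L+1,6L+1]$ let $f_L$
decrease to $0$ along a rescaled copy of a fixed cut-off function, and let it be
$0$ afterwards. These functions have the following properties.
\begin{itemize}
\item $f_L$ has compact support and vanishes on $[-L,L]$. Each of its derivatives
of positive order is bounded independently of $L$.
\item The critical points of $g_L$ are $\pm(L+1)$ and $\pm5L$, and they are
non-degenerate.
\item $g_L(a)=a-2L-2$ on $[L+2,5L-1]$, and
\begin{equation}\label{values}
-L-1<g_L(L+1)<-L,\qquad g_L(5L)>3L-3>2L .
\end{equation}
\end{itemize}
Put $H_L=f_L\circ p$.

Next fix a smooth path of tame structures on $M$ from $J$ to a compatible
structure $J'$. Using this path and a fixed cut-off function of $|p|-L$, we get a
structure $J_L$ on $W$ which equals $J$ on $\{|p|\le L\}$ and $J'$ on
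$\{|p|\ge L+\frac12\}$. The $J_L$ are uniformly tame, and each of their
derivatives is bounded independently of $L$.

\begin{prop}\label{cross}
There is a constant $C_0$ with the following property. For every $L\ge4$ there
are a perturbation of $(H_L,J_L)$, of size at most $1/L$ in the $C^L$ norm, and a
solution $u_L:\R\times S^1\to W$ of the corresponding equation \eqref{floereq},
with loops in $\fc$, such that
\begin{enumerate}
\item $p\circ u_L<-L$ near $s=-\infty$ and $p\circ u_L>L$ near $s=+\infty$;
\item $\int_{\R\times S^1}|\partial_su_L|^2\le C_0L$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $HF^{(-2L,2L)}(H_L)=0$. We have $g_L(3L)=L-2>0$, and $g_L'=1$
near $\pm3L$. So there is a smooth function $\hat g$ which equals $g_L$ outside
$(-3L,3L)$ and has positive derivative on $[-3L,3L]$. Consider the functions
\[
g_\nu=(1-\nu)g_L+\nu\hat g,\qquad \nu\in[0,1].
\]
On $[-3L,3L]$ we have $|g_\nu|\le L+1<2L$. Outside this interval their only
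critical values are $\pm g_L(5L)$. By Lemma~\ref{orbits} and \eqref{values}, the
numbers $\pm2L$ never belong to the spectrum of $g_\nu(p)+p$. For $\nu=1$ there is
no orbit with action in $(-2L,2L)$. The vanishing now follows from (F1).

Again by Lemma~\ref{orbits}, $0$ is not in the spectrum of $H_L$. The orbits with
action in $(0,2L)$ are those starting in $P_{-L-1}$, and the orbits with action
in $(-2L,0)$ are those starting in $P_{L+1}$. By (F3),
\[
HF^{(0,2L)}(H_L)\cong H_*(P_{-L-1};\Z/2)\neq0 .
\]
By (F2), the map $\partial:HF^{(0,2L)}(H_L)\to HF^{(-2L,0)}(H_L)$ is injective, so
it is not zero.

For every sufficiently small regular perturbation there is therefore a solution
of \eqref{floereq} from an orbit $x_-$ with action in $(0,2L)$ to an orbit $x_+$
with action in $(-2L,0)$. By the Arzel\`a--Ascoli theorem, if the perturbation is
small enough then $x_\pm$ is close to an orbit of $H_L$ starting in
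$P_{\pm(L+1)}$. This gives the first property. The right side of \eqref{energy}
is less than $4L$, and uniform tameness gives the second.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $u_L$ be given by Proposition~\ref{cross}, and put $C_1=\sup|dp|$,
\[
e_L(s)=\int_{S^1}|\partial_su_L(s,t)|^2\,dt,\qquad
h_L(s)=\int_{S^1}p(u_L(s,t))\,dt .
\]
Then $|h_L'|\le C_1\sqrt{e_L}$. There is a compact interval $I_L$ on which
$|h_L|\le L/2$ and at whose endpoints $h_L$ takes the values $-L/2$ and $L/2$.
The Cauchy--Schwarz inequality gives $L^2\le C_1^2\,|I_L|\,C_0L$, so
\[
|I_L|\ \ge\ \frac{L}{C_0C_1^2}.
\]
Put $\Lambda=4C_0^2C_1^2$. By the Hardy--Littlewood inequality, the set where the
maximal function of $e_L$ exceeds $\Lambda$ has measure at most
$3C_0L/\Lambda<|I_L|$. So some point of $I_L$ lies outside this set. After a
translation in $s$ we may assume that this point is $0$. Then
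\begin{equation}\label{window}
|h_L(0)|\le\frac L2,\qquad
\int_{[-r,r]\times S^1}|\partial_su_L|^2\le2\Lambda r\quad\text{for all }r>0 .
\end{equation}

The differentials $du_L$ are bounded on each compact subset of $\R\times S^1$,
uniformly in $L$. Indeed, the coefficients of the equations are uniformly bounded
with their derivatives, and so is the local energy, by \eqref{window}. If the
differentials were unbounded, we would apply deck transformations and the usual
rescaling argument \cite[Chapter~4]{MS}. This would give a non-constant plane of
finite energy, holomorphic for a uniformly tame structure on $W$ with bounded
derivatives. By monotonicity its image would be relatively compact, so it would
extend to a sphere of positive symplectic area. This contradicts (R1).

The first inequality of \eqref{window} now gives
$|p\circ u_L|\le L/2+C(r)$ on $[-r,r]\times S^1$, with $C(r)$ independent of $L$.
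For large $L$ this part of $u_L$ therefore lies in $\{|p|<L\}$, where $H_L=0$ and
$J_L=J$. There the equation satisfied by $u_L$ differs from
$\partial_su+J\partial_tu=0$ by terms which tend to zero with all their
derivatives.

By elliptic regularity, a subsequence of the projections of the $u_L$ to the
compact manifold $M$ converges in $C^\infty_{\mathrm{loc}}$ to a $J$-holomorphic
map $u:\R\times S^1\to M$. Its area grows at most linearly, by \eqref{window}. Its
loops represent the image of $\fc$, which is non-trivial because $W\to M$ is a
covering.
\end{proof}

\section{Non-hyperbolicity of solvmanifolds}\label{main}

\subsection{The result for models, and an example}

An invariant form on a model is called \textbf{rational} if it belongs to
$\Lambda\fu(\Q)^*$.

\begin{thm}\label{model}
Let $M=\Gamma\backslash U$ be a model with a rational invariant symplectic form.
Then $M$ has a closed $1$-form with infinite cyclic group of periods whose
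associated cover carries a rigid class.
\end{thm}

The closed orbits that we find do not fill the manifold in general, and they need
not come from a torus factor. The following example shows this.

\begin{exam}
Let $\fn$ be the nilpotent Lie algebra with basis $x,y,z,u,v$ and brackets
$[x,y]=z$, $[x,z]=u$, $[y,z]=v$. Let $G$ be the simply connected group with Lie
algebra $\R h\ltimes\fn$, where
\[
[h,x]=x+u,\quad[h,y]=-y-v,\quad[h,z]=0,\quad[h,u]=u,\quad[h,v]=-v .
\]
The form $\omega=x^*\wedge v^*+y^*\wedge u^*-2h^*\wedge z^*$ is closed and
non-degenerate.

To get a lattice, take $A\in SL_2(\Z)$ with eigenvalues $e^{\pm\ell}$, $\ell>0$.
Give $\langle x,y\rangle$ a rational structure in which
$\mathrm{diag}(e^\ell,e^{-\ell})$ has matrix $A$. It generates a rational
structure on $\fn$, and we scale it so that $(\ell/2\sinh\ell)\,z$ is rational.
Then $\exp(\ell\ad h)$ is a rational automorphism of $\fn$ with characteristic
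polynomial $(s-1)\det(s-A)^2$. So one of its powers preserves a lattice of
$\exp\fn$, and we obtain a lattice $\Gamma\subset G$.

The group $\Gamma$ has exponential growth and trivial centre. Every finite cover
of $\Gamma\backslash G$ has first Betti number $1$, so none of them has a factor
$T^2$ or fibres over $T^2$. Thus the results of \cite{Ban,Cat,Ngu,LYY} quoted in
the introduction do not apply. Here $dp$ is a multiple of $h^*$, and $X$ is a
multiple of the non-central element $z$.
\end{exam}

\subsection{Algebraic lemmas}

Fix a model $\Gamma\backslash U$. Let $\fh\subset\fu$ be the subalgebra of vectors
fixed by $\bT$. It is defined over $\Q$.

Put $\Delta=\Gamma\cap\bU$ and let $\bF\subset\bU$ be its Zariski closure. Since
$[\Gamma,\Gamma]\subset\Delta$, the $\Q$-group $\bF$ contains $[\bH,\bH]$. Hence
\[
\bH/\bF=(\bU/\bF)\times\bT ,
\]
and $\bU/\bF$ is a vector group. The group $\Delta$ is finitely generated, and
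$\bF(\Q)$ is its Malcev completion. In particular \cite[Chapter~6]{Seg}, every
element of $\bF(\Q)$ has a positive power in $\Delta$, and for each $q\geq1$ the
$q$-th roots of the elements of $\Delta$ generate a group $\Delta_q$ in which
$\Delta$ has finite index.

\begin{lemma}\label{character}
There is a non-zero homomorphism $p$ from $\bH$ to the additive group, defined
over $\Q$.
\end{lemma}

\begin{proof}
If $\bF\ne\bU$, take a non-zero rational linear form on $\bU/\bF$. If $\bF=\bU$,
then $\Delta$ is a cocompact lattice of $U$. As $\Gamma$ acts freely and properly
discontinuously on $U$, the index of $\Delta$ in $\Gamma$ is finite. Since $\bH$
is connected, $\bH=\bU$. We then take a non-zero rational linear form on
$\bU/[\bU,\bU]$.
\end{proof}

\begin{lemma}\label{closing}
For every $Z\in\fh(\Q)$ there are an integer $m\ge1$ and $\tau\in\bT(\Q)$ such
that $\exp(mZ)\,\tau\in\Gamma$.
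\end{lemma}

\begin{proof}
The image of $\Gamma$ in $\bU/\bF$ is Zariski dense, so it spans
$(\bU/\bF)(\Q)$ over $\Q$. Hence there are $\delta\in\Gamma$ and $m_0\ge1$ such
that $\delta$ and $\exp(m_0Z)$ have the same image in $\bU/\bF$. Let
$\tau_0\in\bT(\Q)$ be the torus component of $\delta$, and put
$b=\exp(m_0Z)\tau_0$. Then $b\delta^{-1}\in\bF(\Q)$, so
$b\delta^{-1}\in\Delta_q$ for some $q$.

The element $\delta$ normalizes $\Delta_q$, so $b^k\delta^{-k}\in\Delta_q$ for all
$k\ge1$. Two of these elements lie in the same coset of $\Delta$. Thus
$b^k\delta^{-k}\in b^l\delta^{-l}\Delta$ for some $k>l$, and
$b^{k-l}\in\delta^{-l}\Delta\delta^k\subset\Gamma$. Finally
$b^{k-l}=\exp((k-l)m_0Z)\,\tau_0^{k-l}$, because $\tau_0$ fixes $Z$.
\end{proof}

\begin{lemma}\label{transverse}
Let $\omega$ be an invariant symplectic form, and let $Z\in\fh$ be a non-zero
vector such that $\iota_Z\omega$ is closed. Then there is $w\in\fh$ with
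$[Z,w]=0$ and $\omega(Z,w)\neq0$.
\end{lemma}

\begin{proof}
Since $\bT$ preserves $\omega$, the space $\fh$ is $\omega$-orthogonal to the
non-trivial weight spaces. So $\omega$ is non-degenerate on $\fh$. Let $B$ be the
restriction of $\ad Z$ to $\fh$. We have $\omega(Z,[v,w])=0$ for all $v,w$, so the
identity $d\omega(Z,v,w)=0$ reads
\[
\omega(Bv,w)+\omega(v,Bw)=0 .
\]
The image of $B$ is therefore the $\omega$-orthogonal of $\ker B$ in $\fh$. If the
lemma failed, we would have $Z=[Z,v]$ for some $v\in\fh$. Then $-1$ would be an
eigenvalue of the nilpotent map $\ad v$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{model}}

\paragraph{The cover and the class.}
Take $p$ as in Lemma~\ref{character}. It vanishes on $\bT$, and its restriction to
$U$ satisfies $p(\delta\cdot x)=p(\delta)+p(x)$ for $\delta\in\Gamma$. So $dp$ is a
non-zero rational invariant $1$-form. Its group of periods on $M$ is $p(\Gamma)$.
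This is a non-zero finitely generated subgroup of $\Q$, hence infinite cyclic.
The associated cover is $W=\Gamma_0\backslash U$, with
$\Gamma_0=\Gamma\cap\ker p$.

The Hamiltonian field $X$ of $p$ is the left-invariant field of the vector $Z$
defined by $\iota_Z\omega=-dp$. This vector is non-zero and lies in $\fh(\Q)$.
The flow lifts to $\phi^t(x)=x\exp(tZ)$, which commutes with the action of
$\Gamma$. By Lemma~\ref{closing}, after multiplying $p$ by a positive integer
there is an element
\[
\gamma=\exp(Z)\,\tau\in\Gamma,\qquad\tau\in\bT(\Q).
\]
We have $\gamma\ne1$ and $p(\gamma)=dp(Z)=0$. So $\gamma$ defines a non-trivial
free homotopy class $\fc$ in $W$. We show that it is rigid.

Let $C$ be the centralizer of $\gamma$ in $U$. It is an algebraic subgroup of a
unipotent group, so it is connected. Its Lie algebra is
$\ker(\Ad\gamma-\id)\subset\fu$.

\paragraph{Condition (R2).}
A $1$-periodic orbit of $\lambda X$ in $\fc$ has a lift to $U$ whose initial point
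satisfies $x\exp(\lambda Z)=\gamma\cdot x$. Since
$\gamma\cdot x=\gamma x\tau^{-1}$, this equation reads
\[
x^{-1}\gamma x=\exp(\lambda Z)\,\tau .
\]
The semisimple element $\tau$ commutes with the unipotent elements $\exp Z$ and
$\exp(\lambda Z)$. Uniqueness of the Jordan decomposition gives
$\Ad(x^{-1})Z=\lambda Z$. As $\Ad(x^{-1})$ is unipotent, $\lambda=1$. The equation
then says exactly that $x\in C$. This proves (R2), and shows that $P$ is the image
of $C$ in $W$.

\paragraph{Condition (R3).}
For $\delta\in\Gamma_0$ we have
\begin{equation}\label{translates}
\delta\cdot C=\{x\in U:\ \phi^1(x)=(\delta\gamma\delta^{-1})\cdot x\}.
\end{equation}
Since $\Gamma_0$ acts freely, two such sets are equal or disjoint. Since it acts
properly discontinuously, a compact set meets only finitely many distinct ones.
Hence $P$ is a properly embedded submanifold, locally isomorphic to $C$.

The map $x\mapsto\gamma^{-1}\cdot\phi^1(x)=\gamma^{-1}x\gamma$ lifts the time-one
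map of $X$ on $W$, and it fixes $C$ pointwise. In the left-invariant
trivialization its differential is $\Ad\gamma^{-1}$. The fixed space of this
differential is the Lie algebra of $C$, as required.

\paragraph{Condition (R4).}
The vector $w$ of Lemma~\ref{transverse} is fixed by $\Ad(\exp Z)$ and by
$\Ad\tau$, so it is tangent to $C$. It satisfies $dp(w)\ne0$. Hence the
homomorphism $p:C\to\R$ is a surjective submersion. Its fibres are cosets of an
algebraic subgroup of $U$, so they are connected. The $P_a$ are their images in
$W$.

\paragraph{Condition (R1).}
The universal cover $U$ of $W$ is contractible. So $\pi_2(W)=0$, and a torus
swept out by loops in $\fc$ is determined up to homotopy by a pair
$(\delta,\gamma)$, where $\delta\in\Gamma_0$ commutes with $\gamma$. By
\eqref{translates} we have $\delta\cdot C=C$. Choose a path $\sigma$ in $C$ from
$e$ to $\delta\cdot e$. The map $(s,t)\mapsto\phi^t(\sigma(s))$ descends to a torus
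in $W$ that represents this pair. As in \eqref{flux}, its symplectic area is
$\int_\sigma dp=p(\delta)=0$. \qed

\subsection{Proof of Theorem~\ref{A} and of its corollaries}

Let $M$ be a model, let $\omega$ be an invariant symplectic form on it, and let
$J$ be tamed by $\omega$. The closed invariant $2$-forms make up a subspace of
$\Lambda^2\fu^*$ defined over $\Q$, so the rational ones are dense in it. Taming
$J$ is an open condition because $M$ is compact. Hence $J$ is also tamed by a
rational invariant symplectic form. By Theorems~\ref{model} and~\ref{criterion},
$J$ has an essential cylinder of linear growth.

A finite covering maps such a cylinder to another one. Theorem~\ref{A} therefore
follows from Lemma~\ref{reduce}.

For Corollary~\ref{B}, use the second part of Theorem~\ref{hull} to represent $a$
by an invariant form $\omega$. The form $\omega^n$ is left-invariant on $U$ and is
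not zero, so $\omega$ is symplectic, as Kasuya observed \cite{Kas}. The finite
cover given by the intersection of $\Gamma$ with the identity component of $\bH$
is a model, and the first paragraph applies to it.

For Corollary~\ref{C} we reduce in the same way to a model with a rational form.
On $W\times N$ take the function $p$ and the class of the loops in $\fc$ with
constant second component. Conditions (R2)--(R4) hold with $P\times N$ in place of
$P$. A torus swept out by loops in this class projects to a torus in $N$ with a
contractible generator. Up to homotopy the latter factors through $S^2\vee S^1$,
so $\omega_N$ has integral zero on it. This gives (R1), and
Theorem~\ref{criterion} applies. \qed

\end{document}
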